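\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\RTM}{\mathrm{RTM}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\st}[1]{\mathsf{#1}}

\title{The complexity of topological conjugacy in higher-dimensional Thompson groups}
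\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that topological conjugacy in the Brin--Thompson group $nV$ is $\Sigma^1_1$-complete for all $n\geq2$. In fact, every $\Sigma^1_1$ equivalence relation on $\N$ reduces to it computably. The reduction assigns a reversible one-head machine to each number. The machines of equivalent numbers are conjugate by an involution of Cantor space. For inequivalent numbers, neither machine embeds in the product of the other with an identity map. Consequently, some topologically conjugate elements of $2V$ admit no hyperarithmetic conjugacy. We also prove $\Sigma^1_1$-completeness of topological conjugacy for one-head machines in the moving-head model. These results answer two questions of Salo, who recently proved undecidability for $nV$.
\end{abstract}

\section{Introduction}

An element of the Brin--Thompson group $nV$ is given by a finite table, and it defines a dynamical system on Cantor space. An isomorphism between two such systems need not have a finite description. The evident upper bound for deciding whether one exists is therefore only $\Sigma^1_1$.

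Salo showed that conjugacy within $2V$ is undecidable \cite{Salo20}, and then that topological conjugacy in $nV$ is undecidable for $n\geq2$ \cite{Salo26}. The latter proof gives $\Sigma^0_1$-hardness. That paper asks for the exact complexity, and also asks about one-head machines in the moving-head model, where undecidability was left open. We show that in both cases the upper bound is attained.

For arbitrary homeomorphisms of Cantor space, conjugacy is known to be complete analytic \cite{CaGa}, even under the assumption of minimality \cite{Deka}. Those results concern uncountable families of systems. Our systems are finite objects, and all their configurations, including those that encode nothing, have to be matched by the conjugacy.

\subsection{Conjugacy relations and the main result}

We follow the notation of \cite{Salo26}. For a group $G$ of homeomorphisms of a Cantor space $Z$, the relations $\CP_1(G)$ and $\CP_2(G)$ are conjugacy in $G$ and equivalence under automorphisms of $G$. Our subject is the other two relations:
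\begin{align*}
(f,g)\in\CP_3(G)&\iff f\text{ and }g\text{ are conjugate in }\Homeo(Z),\\
(f,g)\in\CP_4(G)&\iff f\times\id_Y\text{ and }g\times\id_Y\text{ are topologically conjugate}\\
&\qquad\quad\text{for some nonempty compact metrizable }Y.
\end{align*}
An \emph{embedding} of dynamical systems is an injective continuous equivariant map. For a shift of finite type (SFT) $X$, the group $G_X^u$ consists of the length-preserving local rewrites of $X$; see Section~\ref{sec:prelim}. When $X$ is the binary full shift, it is a subgroup of $2V$.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite mixing SFT and let $E$ be a $\Sigma^1_1$ equivalence relation on $\N$. There is a computable sequence $(f_m)_{m\in\N}$ in $G_X^u$ such that for all $m,m'$:
\begin{enumerate}
\item if $(m,m')\in E$, then $\kappa f_m\kappa=f_{m'}$ for some involution $\kappa\in\Homeo(X)$;
\item if $(m,m')\notin E$, then $f_m$ does not embed in $f_{m'}\times\id_Y$ for any compact metrizable space $Y$.
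\end{enumerate}
\end{theorem}

A $\Sigma^1_1$ equivalence relation is \emph{universal} if every $\Sigma^1_1$ equivalence relation on $\N$ reduces to it by a computable map. A universal relation is in particular $\Sigma^1_1$-complete as a set of pairs.

\begin{corollary}\label{cor:main}
Let $G$ be $nV$ with $n\geq2$, or the group $\RTM(k,s)$ of reversible one-head machines with $k\geq2$ letters and $s\geq1$ states in the moving-tape model. Then $\CP_3(G)$ and $\CP_4(G)$ are universal $\Sigma^1_1$ equivalence relations.
\end{corollary}

By \cite{Salo26}, $\CP_1(nV)$ and $\CP_2(nV)$ are $\Sigma^0_1$-complete, so the complexity of all four relations is now known. In the main theorem of \cite{Salo26} the conjugating involution lies in $G_X^u$. This cannot be required in Theorem~\ref{thm:main}, because $\CP_1$ is recursively enumerable.

\begin{theorem}\label{thm:head}
Let $X$ be an infinite mixing SFT and $S$ a finite nonempty state set. Topological conjugacy of elements of $G^u_{X,S}$ in the moving-head model is a $\Sigma^1_1$-complete set. This holds both on $X\times S\times\Z$ and on K\r{u}rka's compactification of this space.
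\end{theorem}

Several ingredients come from earlier work. The block encoding and the idea of toggling a bit at the left end of a computation are from \cite{Salo20,Salo26}. The arrow of time is used as in \cite{KaOl08}. Periods serve as labels that conjugacies must respect also in \cite{GaSa}. That recurrence in nondeterministic computation is $\Sigma^1_1$-complete goes back to Harel \cite{Harel}. Our use of clopen sets in a noncompact space was suggested by the high descriptive complexity of connectedness \cite{DeSR}. The proofs below do not rely on the undecidability results of these papers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local rewrites and one-head machines}

Throughout, $X$ is an infinite mixing SFT and $\Z_2=\Z/2\Z$. An element of $G_X^u$ is a homeomorphism of $X$ that inspects a bounded window around the origin and, depending on its contents, rewrites it by a word of the same length and shifts the result. Allowing a finite set $S$ of head states gives the group $G^u_{X,S}$, acting on $X\times S$. For a full shift on $k$ letters and $|S|=s$, this is $\RTM(k,s)$ \cite{BaKaSa}. Allowing the length to change gives, for the binary full shift, the group $2V$ \cite{Brin}. It is included in $nV$ by $f\mapsto f\times\id$. Group elements are always given by their finite tables.

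Our auxiliary \emph{machines} have a finite state set $Q$, a finite alphabet $A$, a direction $d:Q\to\{-1,1\}$ and a partial injection $\delta$ of $Q\times A$ to itself. A configuration consists of a tape, a state and a head position, so it is a point of the locally compact space
\[
\Omega=A^\Z\times Q\times\Z .
\]
If the head scans $a$ in state $q$ and $\delta(q,a)=(q',a')$, the machine writes $a'$, enters $q'$ and moves by $d(q')$. If $\delta(q,a)$ is undefined, it is \emph{stuck}. This defines a homeomorphism $M$ between clopen subsets of $\Omega$, the \emph{moving-head model}. Keeping the head at the origin and shifting the tape gives the \emph{moving-tape model}. A set $\mathcal G$ is \emph{invariant} if $w\in\mathcal G\iff Mw\in\mathcal G$ for all $w\in\dom M$.

A homeomorphism $B$ between clopen subsets of a space $Z$ is completed by adding an \emph{arrow}:
\[
\bar B(z,+)=\begin{cases}(Bz,+),&z\in\dom B,\\(z,-),&z\notin\dom B,\end{cases}
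\qquad
\bar B(z,-)=\begin{cases}(B^{-1}z,-),&z\in\ran B,\\(z,+),&z\notin\ran B.\end{cases}
\]
Given a locally constant \emph{delay} $\rho:Z\times\{+,-\}\to\{1,2,\dots\}$, the \emph{delayed completion} acts on the triples $(z,\pm,j)$ with $0\leq j<\rho(z,\pm)$. It increments the \emph{clock} $j$, except that when the clock would reach $\rho(z,\pm)$, it resets it to $0$ and applies $\bar B$. A delay-preserving conjugacy between two partial maps also conjugates their delayed completions.

\begin{lemma}\label{lem:code}
There are arbitrarily large sets of words of a common length such that every bi-infinite concatenation of them lies in $X$, and any occurrence of one of them in a point of $X$ can be replaced by any other without leaving $X$.
\end{lemma}

\begin{proof}
Take a word $v$, longer than the forbidden words of $X$, with $\cdots vvv\cdots\in X$. The words $vuv$ of length $\ell$ that occur in $X$ have both properties. Their number tends to infinity with $\ell$, as $X$ is mixing and has positive entropy.
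\end{proof}

\subsection{Analytic relations}

We use Kleene's normal form \cite{Sacks}: for a $\Sigma^1_1$ relation $E\subseteq\N^2$ there are uniformly decidable trees $T_{m,m'}\subseteq\N^{<\N}$ such that $(m,m')\in E$ if and only if $T_{m,m'}$ has an infinite path. If $H\subseteq\N$ is $\Sigma^1_1$-complete, let $E_H$ be the equivalence relation whose classes are $H$ and the remaining singletons. It is $\Sigma^1_1$-complete as a set of pairs.

\begin{lemma}\label{lem:upper}
The relations in Corollary~\ref{cor:main} and Theorem~\ref{thm:head} are $\Sigma^1_1$ equivalence relations.
\end{lemma}

\begin{proof}
In each action, the compact open sets form a computable ring of sets on which the group elements act computably. By Stone duality, a topological conjugacy is an automorphism of this ring intertwining the two actions. Its existence is a $\Sigma^1_1$ statement.

For $\CP_4$, note that a conjugacy between $f\times\id_Y$ and $g\times\id_Y$ permutes connected components. We may thus replace $Y$ by its space of components, which is compact, metrizable and zero-dimensional. Its product with a Cantor space $C$ is again a Cantor space. So $(f,g)\in\CP_4$ exactly when $f\times\id_C$ and $g\times\id_C$ are topologically conjugate.
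\end{proof}

\section{Overview}

The construction passes through the following objects:
\[
E\ \longrightarrow\ \text{queue automaton}\ \longrightarrow\ M_0\ \longrightarrow\ M\ \longrightarrow\ M_m\ \longrightarrow\ B_m\ \longrightarrow\ f_m .
\]
The queue automaton guesses a set of numbers. It then searches for a path witnessing that this set is not a union of $E$-classes. It emits a signal each time it commits to a bound on the next entry of the path.

The machine $M_0$ checks a run of the automaton written on its tape, and its head drifts to the right while doing so. Its orbits are cut at the signals, and consecutive pieces are connected only through limits. A locally constant invariant function on $\Omega$ must then take the same value before and after a signal, provided the next signal comes late enough. Since $\Omega$ is not compact, the function may choose a new meaning of ``late enough'' at each signal. This sequence of choices is the function quantifier of a $\Sigma^1_1$ formula.

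The machine $M$ returns to the start of the run if the search fails. The machine $M_m$ in addition flips a bit there if $m$ belongs to the guessed set. When $(m,m')\in E$, the difference between $M_m$ and $M_{m'}$ can be absorbed into a change of this bit. The change depends on the tape in a possibly noncomputable way. It is continuous in the moving-tape model because the bit recedes from the head.

To exclude all other conjugacies, $B_m$ makes a long excursion after each step of $M_m$, at a speed that identifies the current state and letter. An embedding must preserve these speeds, and hence the computation. Finally, $f_m$ is an encoding of $B_m$ in $X$.

\section{The one-head machines used in the reduction}\label{sec:machines}

\subsection{A queue automaton}

Fix $E$ and the trees $T_{m,m'}$. Consider the following nondeterministic program.
\begin{enumerate}
\item[(P1)] Signal.
\item[(P2)] Guess bits $z_0,z_1,\dots$, choosing after each one whether to continue or stop. On stopping, let $U$ be the set of pairs $(j,j')$ such that $z_j$ and $z_{j'}$ have been guessed and are different, and signal.
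\item[(P3)] Do the following for $l=0,1,2,\dots$. Test whether some $T_{j,j'}$ with $(j,j')\in U$ has a node $s$ of length $l$ with $s_i\leq k_i$ for all $i<l$. If not, halt. Otherwise count $0,1,2,\dots$, choosing after each number whether to continue or stop. On stopping, let $k_l$ be the last number counted, and signal.
\end{enumerate}

We implement the program by a queue automaton, which simulates a Turing machine in the usual way by rotating the tape through its queue. We arrange that each instruction removes exactly one symbol and appends exactly two. For this, pad shorter outputs with a filler symbol, and let a filler at the front be replaced by two fillers with no change of state. The only nondeterminism is that displayed in the program.

Let $\Sigma$ be the finite set of instructions. An instruction $\tau$ has a source state $\src(\tau)$ and a target state $\tgt(\tau)$. It removes $\pop(\tau)$ and appends $\push_0(\tau)\push_1(\tau)$. We include a special instruction $\iota$, with no source and no removed symbol, that sets up the initial state and queue. Each instruction is \emph{ordinary}, a \emph{signal}, or \emph{halting}; $\iota$ is ordinary, and nothing can follow a halting instruction.

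A \emph{history} is a finite or infinite word $\tau_0\tau_1\cdots$ with $\tau_0=\iota$ such that for $i\geq1$ we have $\tau_i\neq\iota$ and
\[
\src(\tau_i)=\tgt(\tau_{i-1}),\qquad
\pop(\tau_i)=\push_\epsilon(\tau_j),\quad\text{where }i-1=2j+\epsilon,\ \epsilon\in\{0,1\}.
\]
Histories describe the partial runs of the program, and infinite histories describe its infinite runs. By K\"onig's lemma, there is $r_m$ such that every history $\tau_0\cdots\tau_{r_m}$ with at most one signal contains the guess of $z_m$. We can compute $r_m$ by search. For any sequence $v$, put $\zeta_m(v)=1$ if $v_0\cdots v_{r_m}$ is a history in which $z_m=1$ is guessed, and $\zeta_m(v)=0$ otherwise.

Call a history \emph{$m$-faithful} if its guesses agree with the indicator function of the $E$-class of $m$. Let $\omega^m$ be the infinite $m$-faithful history that never stops guessing. Then $\zeta_{m'}(\omega^m)=1$ if and only if $(m,m')\in E$.

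\begin{lemma}\label{lem:program}
\leavevmode
\begin{enumerate}
\item Let $(m,m')\in E$. There is $N:\N\to\N$ with the following property. If a sequence $v$ begins with a halting history and $\zeta_m(v)\neq\zeta_{m'}(v)$, then this history has consecutive signals at positions $k<k'$ with $k'<N(k)$.
\item An $m$-faithful history has only finitely many signals.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a path in $T_{m,m'}$. There are finitely many histories ending in a signal at position $k$. Each has only finitely many extensions up to the next signal in which that signal fixes some $k_l$ at a value below $\gamma_l$. Let $N(k)$ exceed the lengths of all these extensions, as well as $r_m$ and $r_{m'}$.

Suppose that a halting history satisfies $k'\geq N(k)$ for all consecutive signals. Its second signal comes after positions $r_m$ and $r_{m'}$, so the guesses $z_m,z_{m'}$ equal $\zeta_m(v),\zeta_{m'}(v)$. Thus $(m,m')\in U$. Also $k_l\geq\gamma_l$ whenever $k_l$ is defined. The prefixes of $\gamma$ then pass every test in (P3), a contradiction.

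For the second claim, suppose there are infinitely many signals. Then $U$ is a finite set of inequivalent pairs, all $k_l$ are defined, and all tests succeed. By K\"onig's lemma, some $T_{j,j'}$ with $(j,j')\in U$ has a path, which is impossible.
\end{proof}

\subsection{The verifier}

The alphabet $A$ consists of a blank $\square$ and, for each $\alpha\in\Sigma$, the letter $\alpha$ and its \emph{marked} copies $\alpha^*,\alpha^0,\alpha^1$. The \emph{text} of a tape is obtained by erasing the marks. No rule will change the text. We evaluate $\zeta_m$ on the text starting at cell $0$, unless another starting cell is specified.

Below, $\alpha$ ranges over $\Sigma$, $\tau$ over $\Sigma\setminus\{\iota\}$, and $s$ over the states of the automaton. The right-moving states are $\st{next}_s$, $\st{put}_\tau$, $\st{right}_\tau$ and $\st{out}$. The left-moving states are $\st{left}_\tau$, $\st{in}$ and $\st{ret}$. The machine $M_0$ has the rules
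\[
\begin{array}{lll}
\text{(R1)}&(\st{next}_{\src(\tau)},\tau)\mapsto(\st{left}_\tau,\tau^*),\\[2pt]
\text{(R2)}&(q,\alpha)\mapsto(q,\alpha)&\text{for }q\in\{\st{left}_\tau,\st{right}_\tau\},\\[2pt]
\text{(R3)}&(\st{left}_\tau,\alpha^0)\mapsto(\st{right}_\tau,\alpha^1)&\text{if }\pop(\tau)=\push_0(\alpha),\\[2pt]
\text{(R4)}&(\st{left}_\tau,\alpha^1)\mapsto(\st{put}_\tau,\alpha)&\text{if }\pop(\tau)=\push_1(\alpha),\\
&(\st{put}_\tau,\alpha)\mapsto(\st{right}_\tau,\alpha^0),\\[2pt]
\text{(R5)}&(\st{right}_\tau,\tau^*)\mapsto(\st{next}_{\tgt(\tau)},\tau)&\text{if $\tau$ is ordinary},\\
&(\st{right}_\tau,\tau^*)\mapsto(\st{out},\tau^*)&\text{if $\tau$ is a signal},\\
&(\st{right}_\tau,\tau^*)\mapsto(\st{ret},\tau^*)&\text{if $\tau$ is halting},\\[2pt]
\text{(R6)}&(q,\alpha)\mapsto(q,\alpha)&\text{for }q\in\{\st{out},\st{in}\},\ \alpha\text{ not a signal},\\[2pt]
\text{(R7)}&(\st{out},\square)\mapsto(\st{in},\square),\\[2pt]
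\text{(R8)}&(\st{in},\tau^*)\mapsto(\st{next}_{\tgt(\tau)},\tau)&\text{if $\tau$ is a signal}.
\end{array}
\]
The machine $M$ has these rules together with
\[
\begin{array}{lll}
\text{(R9)}&(\st{ret},a)\mapsto(\st{ret},a)&\text{for }a\in\{\tau,\tau^0,\tau^1\},\\[2pt]
\text{(R10)}&(\st{ret},\iota)\mapsto(\st{next}_{\tgt(\iota)},\iota^0).
\end{array}
\]
Each right-hand side determines its left-hand side, so both tables are injective.

Let $i\geq1$ and write $i-1=2j+\epsilon$. A configuration \emph{begins round $i$} if cells $0,\dots,i-1$ hold a non-halting history $\tau_0\cdots\tau_{i-1}$, the only mark on these cells is $\epsilon$ on cell $j$, and the head is on cell $i$ in state $\st{next}_{\tgt(\tau_{i-1})}$. The other cells are arbitrary. During the round, the head marks cell $i$, walks to cell $j$, compares the two instructions, moves the mark to its place for round $i+1$, and walks back. The round \emph{ends} with the configuration to which (R5) applies. It reaches its end exactly when cell $i$ held an unmarked instruction $\tau_i$ extending the history; otherwise the machine gets stuck. The head stays in $[j,i]$ throughout.

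If $\tau_i$ is ordinary, round $i+1$ begins at once. If $\tau_i$ is a signal, the head first travels to the next blank and back, and it gets stuck if it meets another signal on the way. This is what cuts the orbits.

A \emph{start configuration} is one in state $\st{next}_{\tgt(\iota)}$ with $\iota^0$ immediately to the left of the head. When we write a history on the tape, it starts at cell $0$ and the other cells are blank. We denote by $\start(v)$ the configuration that begins round $1$ on the history $v$.

\begin{lemma}[Separation lemma]\label{lem:separation}
If $(m,m')\in E$, there is an $M_0$-invariant clopen set $\mathcal G\subseteq\Omega$ such that:
\begin{enumerate}
\item in every configuration of $\mathcal G$, the head position is nonnegative and the state is not $\st{ret}$;
\item a start configuration lies in $\mathcal G$ if and only if its head is on cell $1$ and $\zeta_m\neq\zeta_{m'}$ on its tape.
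\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:program}. Call a position $k$ \emph{crowded} if the text has a signal at some $k'$ with $k<k'<N(k)$ and no blank between $k$ and $k'$. This depends on finitely many cells of the text.

For $i\geq1$, let $\mathcal R_i$ be the set of configurations occurring in round $i$, including its beginning and its end. We define two more sets $\mathcal O_i$ and $\mathcal I_i$. In both, cells $0,\dots,i$ are as at the end of a round $i$ in which $\tau_i$ is a signal. In $\mathcal O_i$, the state is $\st{out}$, the head is on a cell $p>i$, and cells $i+1,\dots,p-1$ hold unmarked instructions that are not signals. In $\mathcal I_i$, the state is $\st{in}$, the head is on a cell $p\geq i$, and the same holds for cells $i+1,\dots,p$. The \emph{passed signals} are those at positions in $[0,i-1]$ for $\mathcal R_i$ and $\mathcal O_i$, and those in $[0,i]$ for $\mathcal I_i$.

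Let $\mathcal G$ consist of the configurations in these sets for which $\zeta_m\neq\zeta_{m'}$ and no passed signal is crowded. Properties 1 and 2 are immediate. For a fixed head position only finitely many $i$ are possible, and each imposes conditions on finitely many cells. So $\mathcal G$ is clopen.

The steps leaving $\mathcal R_i$ lead to the beginning of round $i+1$, to $\mathcal O_i$, or to the state $\st{ret}$. The last case does not occur from $\mathcal G$, by Lemma~\ref{lem:program}. The only step leaving $\mathcal O_i$ is (R7), which leads to $\mathcal I_i$. The only step leaving $\mathcal I_i$ is (R8), which begins round $i+1$.

Conversely, every predecessor of a configuration in these sets arises in one of the listed ways, or from a step within the same set. Indeed, predecessors are unique. The beginning of round $1$ has none under $M_0$. A configuration of $\mathcal I_i$ has one only if the cell to the right of the head holds a blank or an unmarked non-signal, and the predecessor is then in $\mathcal O_i$ or $\mathcal I_i$. Every other configuration has a predecessor in the sets by construction.

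It remains to compare the conditions on the text before and after a step. The set of passed signals changes only under (R7), which adds $i$. At that moment there is no signal between cell $i$ and the next blank, so $i$ is not crowded. Hence $\mathcal G$ is invariant.
\end{proof}

\begin{lemma}[Chain lemma]\label{lem:chain}
Let $\phi:\dom M_0\to\Z_2$ be continuous, and suppose $\phi(M_0w)=\phi(w)$ whenever $w,M_0w\in\dom M_0$. For all $m$ and $K$ there is a halting history $v$, agreeing with $\omega^m$ on $[0,2K+2]$, with the following property. If $w$ is the end of the last round on $v$, then $\phi(w)=\phi(\start(\omega^m))$, and the backward $M_0$-orbit of $w$ is finite.
\end{lemma}

\begin{proof}
Let $u$ be a history ending in a signal at position $i$, and let $v$ be a history extending $u$. On the tape with text $v$, let $\pre(u,v)$ be the end of round $i$, and let $\post(u,v)$ be the configuration with the same marks and with the head on cell $i$ in state $\st{in}$. Both lie in $\dom M_0$ and depend continuously on $v$. If $v$ is finite and has no signal after $u$, then $\pre(u,v)$ leads to $\post(u,v)$. Passing to limits, we get
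\begin{equation}\label{eq:link}
\phi(\pre(u,v))=\phi(\post(u,v))
\end{equation}
for every history $v$, finite or infinite, with no signal after $u$.

For $m$-faithful $u$, let $\hat u$ be the maximal $m$-faithful extension in which the program never chooses to stop again. It has no further signals. Either it is halting, or it is infinite and arbitrarily long prefixes of it extend to $m$-faithful histories ending in the next signal.

Let $u_0$ be the prefix of $\omega^m$ ending in its only signal. Then $\hat u_0=\omega^m$, and $\start(\omega^m)$ leads to $\pre(u_0,\hat u_0)$. Suppose $u_l$ has been chosen and $\hat u_l$ is infinite. Choose an $m$-faithful history $u_{l+1}$, ending in the next signal, that shares so long a prefix with $\hat u_l$ that
\[
\phi(\post(u_l,\hat u_{l+1}))=\phi(\post(u_l,\hat u_l)).
\]
For $l=0$, require also that this prefix covers $[0,2K+2]$. Since $\post(u_l,\hat u_{l+1})$ leads to $\pre(u_{l+1},\hat u_{l+1})$, equation \eqref{eq:link} gives
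\[
\phi(\pre(u_{l+1},\hat u_{l+1}))=\phi(\pre(u_l,\hat u_l)).
\]
By Lemma~\ref{lem:program}, the construction stops, so $v=\hat u_l$ is halting for some $l\geq1$. The orbit of $\pre(u_l,v)$ reaches $w$, which gives the required value of $\phi$.

Going backward from $w$, we pass $\post(u_l,v)$, $\pre(u_l,v)$ and $\post(u_{l-1},v)$. The head then moves right in state $\st{in}$ until it is next to the last signal of $u_l$. That configuration has no predecessor.
\end{proof}

\section{Encoding and the homeomorphisms}\label{sec:encoding}

\subsection{Tape bits and excursions}

Give each cell a \emph{tape bit} in addition to its letter. For a configuration $w$ of $M$, let $c_m(w)$ be the value of $\zeta_m$ on the text starting at the head if (R10) applies to $w$, and let $c_m(w)=0$ otherwise. The machine $M_m$ adds $c_m(w)$ to the tape bit of the scanned cell and performs the step of $M$. Tape bits never influence the letters, the state or the movement.

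Introduce a new letter $\#$, and put
\[
\Gamma=(A\cup\{\#\})\times\Z_2,\qquad
\mathcal S=\{L,R\}\times Q\times(A\cup\{\#\}),
\]
where $Q$ is the state set of $M$. The partial machine $B_m$ has tape alphabet $\Gamma$, state set $\mathcal S$, and three kinds of steps.
\begin{description}
\item[Sweep.] If the scanned letter is not $\#$, keep the state and move one cell left or right, as its first component indicates.
\item[Turn.] In state $(R,q,a)$ on $\#$, enter $(L,q,a)$ and move left.
\item[Work.] In state $(L,q,a)$ on $\#$, replace $\#$ by $a$ and perform one step of $M_m$ from state $q$. Suppose this leads to state $q'$ on a cell with letter $a'$. Replace $a'$ by $\#$, enter $(R,q',a')$ and move right.
\end{description}
A work step is undefined if $M$ has no rule for $(q,a)$, in particular if $a=\#$. When computing $c_m$, we read $\#$ as $\square$. The map $B_m$ is injective: the new state tells us which cell the head has just left, that cell and the state tell us the kind of step, and each kind can be undone.

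In state $(L,q,a)$, the \emph{pebble} is the nearest $\#$ at or to the left of the head. In state $(R,q,a)$, it is the nearest $\#$ strictly to the left. If there is a pebble, the \emph{simulated configuration} is obtained by replacing it by $a$ and putting a head there in state $q$. Sweeps and turns do not change the simulated configuration, nor whether it exists. A work step applies $M_m$ to it.

\subsection{Block encoding}\label{sec:blocks}

Let $P=|\mathcal S|$ and fix a bijection $p:\mathcal S\to\{P,\dots,2P-1\}$. We use the delay $p(\sigma)$ in state $\sigma$ when the arrow is $+$, and the delay $2P$ when the arrow is $-$.

By Lemma~\ref{lem:code}, choose distinct words of a common length $\ell$: a \emph{plain word} for each symbol of $\Gamma$, and a \emph{head word} for each possible combination of scanned symbol, state, arrow and clock. A point of $X$ is \emph{active} if it has a head word on $[0,\ell-1]$. We cut an active point into blocks of length $\ell$, which we call cells. A noncentral block that is not a plain word is \emph{foreign}, and we regard foreign blocks as additional tape symbols. An active point is then a moving-tape configuration together with an arrow and a clock.

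Extend $B_m$ to such configurations by reading foreign cells as $\square$ when computing $c_m$. Declare a step undefined if it would put the head or the pebble on a foreign cell. Let $f_m$ be the delayed completion of this partial map on the active set, and the identity elsewhere. It replaces boundedly many code words by code words and shifts by at most two blocks. Thus $f_m\in G_X^u$, and its table is computable from $m$.

\subsection{The equivalent case: an involutory conjugacy}

\begin{lemma}\label{lem:positive}
If $(m,m')\in E$, an involution in $\Homeo(X)$ conjugates $f_m$ to $f_{m'}$.
\end{lemma}

\begin{proof}
Take $\mathcal G$ from Lemma~\ref{lem:separation}. For every $w\in\dom M$ we have, in $\Z_2$,
\begin{equation}\label{eq:coboundary}
1_{\mathcal G}(Mw)+1_{\mathcal G}(w)=
\begin{cases}c_m(w)+c_{m'}(w)&\text{if the head of $w$ is on cell }0,\\0&\text{otherwise.}\end{cases}
\end{equation}
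For (R1)--(R8) this is invariance, and for (R9) and (R10) it follows from the two listed properties of $\mathcal G$.

For an active point $x$ and $j\in\Z$, define $\psi_j(x)\in\Z_2$ as follows. If there is no pebble, put $\psi_j(x)=0$. Otherwise take the simulated configuration, read all $\#$'s and foreign cells as $\square$, forget the tape bits, and translate so that cell $j$ becomes cell $0$. Let $\psi_j(x)$ be the value of $1_{\mathcal G}$ on the result.

Head positions in $\mathcal G$ are nonnegative, so $\psi_j(x)=0$ unless the pebble is in $[j,0]$. Each of these finitely many pebble positions defines a clopen set on which $\psi_j$ is continuous. Hence $\psi_j$ is continuous.

Let $\kappa$ add $\psi_j(x)$ to the tape bit of every non-foreign cell $j$, and let it fix inactive points. Its values lie in $X$, by Lemma~\ref{lem:code} and because $X$ is closed. It is continuous, and it is an involution since $\psi_j$ ignores tape bits.

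Follow a fixed tape cell through one step. Its value of $\psi$ is unchanged by a sweep or a turn. By \eqref{eq:coboundary}, a work step changes this value by $c_m+c_{m'}$ if the cell is the one scanned, and leaves it unchanged otherwise. This is exactly the difference between $B_m$ and $B_{m'}$. These two maps have the same domain, which does not depend on tape bits, so $\kappa B_m\kappa=B_{m'}$. As $\kappa$ preserves the delay, $\kappa f_m\kappa=f_{m'}$.
\end{proof}

\section{The dynamical obstruction}\label{sec:obstruction}

In this section $(m,m')\notin E$, and we write $f=f_m$, $g=f_{m'}$ and $\omega=\omega^m$. Suppose for a contradiction that $h:X\to X\times Y$ embeds $f$ in $g\times\id_Y$. Let $\theta:X\to X$ be its first component, so that $\theta f=g\theta$.

The second component of $h$ is continuous and $f$-invariant. It is therefore constant on orbits and takes equal values on backward asymptotic points. Since $h$ is injective and $X$ is compact, we obtain:
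\begin{enumerate}
\item[(a)] $\theta$ preserves the least periods of periodic points;
\item[(b)] for each $\epsilon>0$ there is $\epsilon'>0$ such that backward asymptotic points at distance at least $\epsilon$ have $\theta$-images at distance at least $\epsilon'$.
\end{enumerate}

For $\sigma\in\mathcal S$, say that an orbit \emph{comes from} $\sigma$ if it is backward asymptotic to a periodic orbit of least period $p(\sigma)$. Define \emph{goes to} $\sigma$ in the same way in forward time. By (a), $\theta$ preserves both properties. The \emph{time} of a step is the time at which the configuration it applies to is reached, with clock $0$.

\begin{lemma}\label{lem:sweeps}
Let $q,q'\in Q$ and $a,a'\in A$.
\begin{enumerate}
\item A $g$-orbit that comes from $(L,q,a)$ and goes to $(R,q',a')$ has arrow $+$ at all times. It makes one work step, from the first of these states to the second, and all its other steps are sweeps.
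\item A $g$-orbit that comes from $(R,q,a)$ and goes to $(L,q,a)$ has arrow $+$ at all times. It makes one turn, from the first of these states to the second, and all its other steps are sweeps.
\end{enumerate}
\end{lemma}

\begin{proof}
Every delay is at least $P$. So an orbit of least period $p(\sigma)<2P$ lies over a fixed point of the completion, and it has arrow $+$ and state $\sigma$ throughout. An orbit asymptotic to it eventually has this arrow and state too.

In the first case, the head thus arrives from the far right, sweeping over cells that are neither foreign nor $\#$. If the arrow ever changed, the orbit would retrace its infinite past with arrow $-$, contrary to the hypothesis on its future. Hence the sweep ends in a work step. After that step, all cells to the right of the pebble hold letters of $A$, so the head sweeps right forever. The second case is the same, with the directions exchanged.
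\end{proof}

Call a moving-head configuration $w$ of $M_m$ \emph{finite} if $M_m$ is defined on it and all cells far enough to the right hold $(\square,0)$. Let $q,a$ be its state and scanned letter, and let $q',a'$ be those of $M_mw$. Let $x(w)\in X$ be the active point with state $(L,q,a)$, arrow $+$ and clock $0$, whose tape is that of $w$, centered at the head, with the scanned letter replaced by $\#$.

The $f$-orbit of $x(w)$ comes from $(L,q,a)$ and goes to $(R,q',a')$. By Lemma~\ref{lem:sweeps}, the orbit of $\theta x(w)$ has a unique work step. Let $\lambda(w)$ be its time, and let $\Phi(w)$ be the simulated configuration at that time, in the moving-tape model. Its tape may contain $\#$'s and foreign cells. Note that \emph{$\Phi(w)$ has the same state and scanned letter as $w$}.

\begin{lemma}\label{lem:simulation}
The time $\lambda(w)$ does not depend on the tape bits of $w$. If $w$ and $M_mw$ are finite, then $\Phi(M_mw)=M_{m'}\Phi(w)$.
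\end{lemma}

\begin{proof}
Put $\sigma=(L,q,a)$ and $\sigma'=(R,q',a')$. We number cells as in $w$. For large $J$, let $x_J(w)$ be $x(w)$ with $\#$ written on cell $J$. Its orbit turns at cell $J$ at a time $s_J<0$, sweeps left, works at time $0$, sweeps right, and turns at cell $J$ at a time $s'_J>0$. It then returns to the pebble, and equals $x_J(M_mw)$ at some time $t_J$. These times do not depend on tape bits.

Let $e$ and $e'$ be the points with states $(R,q,a)$ and $(R,q',a')$, arrow $+$ and clock $0$, that scan $(\#,0)$ and have $(\square,0)$ on all other cells. By Lemma~\ref{lem:sweeps}, the orbits of $\theta e$ and $\theta e'$ make one turn each, say at times $\nu$ and $\nu'$.

Choose $W$ such that the central block of $\theta x$ depends only on the cells of $x$ within distance $W$ of the origin. Consider times $t$ in $[s_J-|\nu|-2P,\ s'_J+|\nu'|+2P]$, with $J$ large. While the head of $f^tx_J(w)$ is on a cell at most $J/2$, this point agrees with $f^tx(w)$ within distance $W$ of the origin. At the other times, it agrees there with $f^{t-s_J}e$ if $t<0$, and with $f^{t-s'_J}e'$ if $t>0$. The sequence of central blocks of $g^t\theta x_J(w)$ is therefore spliced from those of $\theta e$, $\theta x(w)$ and $\theta e'$. For large $J$, each of the three pieces contains the exceptional step of its orbit. We conclude:
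\begin{quote}
The orbit of $\theta x_J(w)$ turns at time $s_J+\nu$, sweeps in state $\sigma$, works at time $\lambda(w)$, sweeps in state $\sigma'$, and turns at time $s'_J+\nu'$.
\end{quote}

Both turns take place at the first $\#$ to the right of the pebble. Let $D$ be the distance from the pebble to this cell just before the work step. Counting steps gives
\[
\lambda(w)-(s_J+\nu)=p(\sigma)D+C,\qquad
(s'_J+\nu')-\lambda(w)=p(\sigma')D+C',
\]
where $C$ and $C'$ depend only on $\sigma$ and $\sigma'$. The sum of the left-hand sides does not depend on the tape bits of $w$. Hence neither does $D$, and neither does $\lambda(w)$.

If $M_mw$ is also finite, apply the displayed description to both $w$ and $M_mw$. The second turn for $w$ is the first turn for $M_mw$. So the orbit of $\theta x_J(w)$ has consecutive work steps at times $\lambda(w)$ and $t_J+\lambda(M_mw)$. The simulated configuration at the second is the $M_{m'}$-image of that at the first. As $J\to\infty$, we have $x_J(w)\to x(w)$ and $x_J(M_mw)\to x(M_mw)$, so these simulated configurations converge to $\Phi(w)$ and $\Phi(M_mw)$.
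\end{proof}

Let $w_\omega$ be the configuration of $M$ with $\omega$ on the tape, no marks, and the head on cell $0$ in state $\st{ret}$. Thus $Mw_\omega=\start(\omega)$.

\begin{lemma}\label{lem:orientation}
There is a continuous function $\phi:\dom M\to\Z_2$ such that:
\begin{enumerate}
\item $\phi(Mw)=\phi(w)$ whenever $w,Mw\in\dom M$ and the rule applied to $w$ is not \textup{(R10)};
\item $\phi(Mw_\omega)=\phi(w_\omega)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $w\in\dom M$ be blank far enough to the right. For $b\in\Z_2$, let $w^b$ be $w$ with tape bit $b$ on cell $0$ and tape bit $0$ elsewhere. The points $x(w^0)$ and $x(w^1)$ are distinct and backward asymptotic. By (b), so are their images $y^b=\theta x(w^b)$. By Lemma~\ref{lem:simulation}, the orbits of $y^0$ and $y^1$ work at the same time. They therefore have the same state, clock and head movement at all times. It follows that the tapes of $\Phi(w^0)$ and $\Phi(w^1)$ differ, but agree far enough to the right.

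Order the tape symbols, including the foreign ones, linearly so that $(a,0)<(a,1)$ for every letter $a$. Put $\phi(w)=0$ if $\Phi(w^0)$ has the smaller symbol at the rightmost cell where the two tapes differ, and $\phi(w)=1$ otherwise. If the two tapes have the same letter on a cell, changing that letter in the same way on both does not affect this comparison.

We show that $\phi$ is uniformly continuous on the configurations with a given head position $i$. Choose $W$ such that the cells of $\theta x$ within distance $2$ of the origin depend only on the cells of $x$ within distance $W$. There is $t_0<0$, depending only on $i$, such that the head of $f^tx(w^b)$ is to the right of cell $W$ for all $t\leq t_0$. At these times $g^ty^0$ and $g^ty^1$ agree within distance $2$ of the head.

A step changes only cells that are within distance $2$ of the head both before and after it. So up to time $t_0$, the set of cells where the two tapes differ stays fixed, their contents do not change, and the head does not approach them. The head comes from the far right, so at time $t_0$ all these cells are to its left. Moreover, the tapes do not change before the work step. Hence $\phi(w)$ can be read at the nearest difference to the left of the head in $g^{t_0}y^0$ and $g^{t_0}y^1$.

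The points $f^{t_0}x(w^0)$ and $f^{t_0}x(w^1)$ differ within a distance of the head that is bounded in terms of $i$. By (b), the same is true of their images. Thus $\phi(w)$ is determined by a window of $w$ whose size depends only on $i$. It follows that $\phi$ extends continuously to $\dom M$.

By density, it suffices to prove property 1 when $w$ is blank far to the right. Then $M_mw^b=(Mw)^b$. The machine $M_{m'}$ applies the same rule to $\Phi(w^0)$ and $\Phi(w^1)$ and changes no tape bit. So Lemma~\ref{lem:simulation} gives $\phi(Mw)=\phi(w)$.

For property 2, let $K\geq r_m,r_{m'}$, and let $w$ be $w_\omega$ with the cells after $K$ erased. Since $\zeta_m(\omega)=1$, we have $M_mw^b=(Mw)^{b+1}$. For $1\leq j\leq K$, the configuration $M_m^{-j}w^b$ is finite, has state $\st{ret}$ and scans $\omega_j$. The same state and letter occur in $\Phi(M_m^{-j}w^b)$. By Lemma~\ref{lem:simulation} and (R9), the letters of $\Phi(w^b)$, starting from the head, are therefore $\omega_0\cdots\omega_K$. Since $\zeta_{m'}(\omega)=0$, the machine $M_{m'}$ changes no tape bit in $\Phi(w^b)$. The comparison is thus preserved while the two superscripts are exchanged, and $\phi(Mw)=\phi(w)+1$. Now let $K\to\infty$.
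\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is Lemma~\ref{lem:positive}. For the second, suppose that an embedding exists and take $\phi$ from Lemma~\ref{lem:orientation}. Choose $K$ such that $\phi$ has the value $\phi(w_\omega)$ on every configuration that differs from $w_\omega$ only on cells after $K$.

Apply Lemma~\ref{lem:chain} to the restriction of $\phi$ to $\dom M_0$, and let $w$ be the resulting configuration. Its tape agrees with $\omega$ on $[0,K]$, and both of its marks lie after cell $K$. From $w$, the machine $M$ applies (R5) and then (R9) until it reaches cell $0$. The configuration reached differs from $w_\omega$ only after cell $K$. Hence
\[
\phi(w_\omega)=\phi(w)=\phi(\start(\omega))=\phi(w_\omega)+1,
\]
a contradiction.
\end{proof}

\section{The moving-head model}\label{sec:head}

In this model, an element of $G^u_{X,S}$ acts on $X\times S\times\Z$ by moving the head instead of shifting the tape. The compactification \cite{Kurka} adds a copy of $X$, consisting of fixed points, which are approached as the head position tends to infinity. A bit on the tape now stays visible when the head leaves, so we use a bit carried by the head.

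\begin{proof}[Proof of Theorem~\ref{thm:head}]
The upper bound is Lemma~\ref{lem:upper}. Take $E$ to be $\Sigma^1_1$-complete as a set of pairs. Given $m,m'$, we construct $f,g\in G_X^u$ that are conjugate in the moving-head model exactly when $(m,m')\in E$. The state in $S$ is left unchanged and plays no role in the argument.

Let $M'$ be $M_0$ with a new right-moving state $\st{seek}$ and the rules
\[
(\st{seek},\square)\mapsto(\st{seek},\square),\qquad
(\st{seek},\iota)\mapsto(\st{next}_{\tgt(\iota)},\iota^0).
\]
We allow the second rule only when $\zeta_m\neq\zeta_{m'}$ on the text starting at the head. Call a configuration \emph{terminal} if its state is $\st{ret}$, or if its state is $\st{seek}$ and it scans $\iota^*$. The machine is stuck on terminal configurations.

Add a \emph{head bit} $b\in\{0,1\}$ to the state. For $f$ it never changes. For $g$ it is flipped by the halting case of (R5). Use the delay $4+b$ on terminal configurations with arrow $+$, and the delay $3$ everywhere else. Define $f$ and $g$ by encoding the two delayed completions as in Section~\ref{sec:blocks}, with the same code words and with tape alphabet $A$. When the head is at position $i$ on a tape in $X$, we give its block the cell number $\lfloor i/\ell\rfloor$.

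Suppose $(m,m')\in E$, and take $\mathcal G$ from Lemma~\ref{lem:separation}. Let $\mathcal G'$ be the union of the translates of $\mathcal G$ to the right by $0,1,2,\dots$ cells. Add to it all configurations in state $\st{seek}$, except those in which the first nonblank cell at or to the right of the head has negative position and holds $\iota$. Only finitely many translates contribute at each head position, so $\mathcal G'$ is clopen. It is also $M'$-invariant: when the second new rule is applied at cell $k$, the configurations before and after it lie in $\mathcal G'$ exactly when $k\geq0$.

Let $\phi$ be $0$ on $\mathcal G'$ and on the configurations in state $\st{ret}$, and $1$ elsewhere. Along a step of $M'$, it changes exactly in the halting case of (R5). It vanishes on terminal configurations. Adding $\phi$ to the head bit, with foreign cells read as $\square$, therefore preserves the delay and conjugates $f$ to $g$. This involution changes the tape only at the head, so it extends by the identity to the compactification.

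Now suppose $(m,m')\notin E$. For $b\in\{0,1\}$, let $\Per_b$ be the set of non-fixed periodic points whose least period is congruent to $1+b$ modulo $3$. A periodic orbit contains at most one terminal configuration with arrow $+$. Its points lie in $\Per_b$ exactly when it contains one with head bit $b$. Consider the property:
\begin{quote}
Some invariant, relatively clopen subset of the set of non-fixed points contains $\Per_0$ and is disjoint from $\Per_1$.
\end{quote}
It is preserved by topological conjugacy, and it is unaffected by adding the fixed points at infinity. The map $f$ has it, as witnessed by the active points with head bit $0$.

Suppose $g$ has it, with witness $C$. For a configuration $w$ of $M'$, put $\phi(w)=1$ if its encoding with head bit $0$, arrow $+$ and clock $0$ lies in $C$, and $\phi(w)=0$ otherwise. This function is continuous, and is preserved by all steps except the halting case of (R5).

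The configuration with a blank tape and the head on cell $0$ in state $\st{seek}$ is a limit of those with $\iota^*$ on cells $-J$ and $J$. Their encodings lie in $\Per_0$, so $\phi$ is $1$ at the limit. By continuity, it remains $1$ if we write $\omega^m$ starting from a sufficiently distant cell $k>0$. That configuration leads to the translate of $\start(\omega^m)$ by $k$.

Lemma~\ref{lem:chain}, translated by $k$, now gives a configuration $w$ with $\phi(w)=1$ and finite backward orbit, to which the halting case of (R5) applies. Its encoding is periodic under $g$ and reaches a terminal configuration with head bit $1$. So this encoding lies in both $C$ and $\Per_1$, a contradiction.
\end{proof}

\section{Consequences for groups and computability}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bounds are in Lemma~\ref{lem:upper}. Given $E$, apply Theorem~\ref{thm:main} to the full shift on two letters for $nV$, or on $k$ letters for $\RTM(k,s)$. Send $m$ to $f_m\times\id_F$, where $F$ is the product of the remaining $n-2$ Cantor coordinates, or the state set.

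Equivalent numbers give pairs in $\CP_3\subseteq\CP_4$. Conversely, a conjugacy from $f_m\times\id_{F\times Y}$ to $f_{m'}\times\id_{F\times Y}$ restricts on a single fiber to an embedding of $f_m$. So a pair in $\CP_4$ comes from equivalent numbers.
\end{proof}

\begin{corollary}
Let $n\geq2$, and let $G$ be a finitely generated group of homeomorphisms of $(\{0,1\}^\N)^n$ containing $nV$, with elements given as words. Every $\Sigma^1_1$ equivalence relation on $\N$ reduces computably to $\CP_3(G)$ and to $\CP_4(G)$.
\end{corollary}

\begin{proof}
Our elements lie in $2V$, which is finitely generated \cite{Brin}. Their tables can be converted to words in generators of $2V$ by exhaustive search, and then to words in generators of $G$ by substitution.
\end{proof}

\begin{corollary}
Let $n\geq2$.
\begin{enumerate}
\item Topological conjugacy in $nV$ and isomorphism of computable graphs reduce computably to each other.
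\item There is a single $f\in nV$ such that the set of elements of $nV$ topologically conjugate to $f$ is $\Sigma^1_1$-complete.
\item There are topologically conjugate elements of $nV$ with no hyperarithmetic conjugacy between them.
\end{enumerate}
\end{corollary}

\begin{proof}
Isomorphism of computable graphs is a universal $\Sigma^1_1$ equivalence relation \cite{FFHKMM}, which gives the first claim. For the second, apply the reduction to $E_H$ and let $f$ be the image of an element of $H$.

For the third, code conjugacies by their action on clopen sets. By a theorem of Kleene, the existence of a hyperarithmetic solution to an arithmetical condition is a $\Pi^1_1$ property \cite{Sacks}. So the pairs with a hyperarithmetic conjugacy form a $\Pi^1_1$ set, and this cannot be all of the $\Sigma^1_1$-complete set $\CP_3(nV)$.
\end{proof}

Westrick \cite{Westrick} found the phenomenon in the third item for general computable maps. Here it occurs for maps given by finite prefix tables.

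In the moving-head model we have proved completeness only as a set of pairs.

\begin{question}
Is topological conjugacy in the moving-head model a universal $\Sigma^1_1$ equivalence relation?
\end{question}

Our obstruction relies on periodic orbits, which suggests the following restriction.

\begin{question}
What is the complexity of topological conjugacy among the elements of $2V$ that act minimally?
\end{question}

\end{document}
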